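\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathbb P}

\title{A short proof that the inverse theorem needs non-classical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Sah, Sawhney, and Tidor showed that the inverse theorem for the Gowers $U^k$-norm on $\F_p^n$ cannot be stated with classical polynomials alone once $k\ge p+2$. We give a short proof of this theorem, based on the Cauchy--Schwarz inequality and a dimension count over $\F_{p^2}$. The proof uses no Ramsey theory. It also shows that their example has exponentially small correlation with every classical polynomial of degree at most $k-1$, as they conjectured.
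\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The inverse theorem of Tao and Ziegler \cite{TZ12} says that a bounded function on $\F_p^n$ with large Gowers $U^k$-norm correlates with $e^{2\pi iR}$ for some non-classical polynomial $R\colon\F_p^n\to\R/\Z$ of degree at most $k-1$. (The terminology is recalled in Section~\ref{sec:background}.) One would often prefer $R$ to be classical, that is, an ordinary polynomial over $\F_p$. This can be arranged when $k\le p$ \cite{BTZ10,TZ10}, and also when $(p,k)=(2,3)$ \cite{Sam07}.

The first counterexample, at $(p,k)=(2,4)$, was found independently by Green and Tao \cite{GT09} and by Lovett, Meshulam, and Samorodnitsky \cite{LMS11}. The latter authors obtained an exponentially small correlation bound in that case, and gave counterexamples with weaker bounds for $k=p^2,p^3,\ldots$ and every $p$. Berger, Sah, Sawhney, and Tidor \cite{BSST22} then located the exact threshold. On the positive side, they proved the following.

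\begin{theorem}[{\cite[Theorem 1.1]{BSST22}}]\label{thm:positive}
For every prime $p$ and every $\delta>0$ there is an $\epsilon>0$ such that any $f\colon\F_p^n\to\C$ with $\|f\|_\infty\le1$ and $\|f\|_{U^{p+1}}>\delta$ satisfies $|\E_xf(x)e_p(-P(x))|\ge\epsilon$ for some classical polynomial $P$ of degree at most $p$.
\end{theorem}

Their main theorem \cite[Theorem 1.2]{BSST22} gives, for each $k\ge p+2$, a function of modulus $1$ and $U^k$-norm $1$ whose correlation with all classical polynomials of degree less than $k$ is $o_{p,k;n\to\infty}(1)$. We give a simpler proof of this result, for the same function and with a stronger conclusion.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $k\ge p+2$. Write $k-1=r+(p-1)\ell$ with $0<r<p$, and define $f\colon\F_p^n\to\C$ by
\[f(x)=e\bigg(\frac{|x_1|^r+\cdots+|x_n|^r}{p^{\ell+1}}\bigg).\]
Then $\|f\|_\infty=\|f\|_{U^k}=1$, and every classical polynomial $P\colon\F_p^n\to\F_p$ of degree at most $k-1$ satisfies
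\[|\E_{x\in\F_p^n}f(x)e_p(-P(x))|\le\exp(-c_{p,k}n),\qquad c_{p,k}=2^{1-k}\big(1-1/p\big)^{k-p-2}\big(1-p^{-1/2^p}\big)>0.\]
\end{theorem}

The exponential decay is \cite[Conjecture 1.3]{BSST22}. We know of no earlier proof of that conjecture beyond the case $(p,k)=(2,4)$ mentioned above.

As in \cite{BSST22}, we first differentiate $k-1$ times, which bounds the correlation in terms of the probability that a multilinear map vanishes. The difficulty is that this map depends on the unknown polynomial $P$. The proof in \cite{BSST22} handles $P$ in three stages. A hypergraph Ramsey argument in the style of Alon and Beigel \cite{AB01} makes $P$ quasisymmetric in top degree, inclusion--exclusion puts the derivatives of quasisymmetric polynomials into a triangular form, and a decoupling argument treats the coordinates one at a time.

We need none of these stages. When $p$ directions of differentiation are set equal to a single vector $w$, the contribution of $P$ vanishes, whatever $P$ is, while $f$ contributes a multiple of $w_i^p$ to the $i$th coordinate. A system of $n$ equations with leading terms $w_1^p,\ldots,w_n^p$ has at most $p^n$ solutions. That says nothing over $\F_p$, but it is an exponential saving over $\F_{p^2}$, and Cauchy--Schwarz transfers the saving back to $\F_p$.

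The individual ingredients are known, and we prove each in the form we need. The vanishing of classical derivatives on $p$ equal directions is central to \cite{TZ12}, and its divisibility by a factorial also drives \cite{BSST22}. Studying the zeros of a multilinear system through its diagonal goes back to Birch \cite{Bir62}. Counting zeros by reducing monomials is the standard footprint bound, which was applied to the case $(p,k)=(2,4)$ in \cite{LMS11}. The passage to an extension field is a special case of an inequality for analytic rank due to Cohen and Moshkovitz \cite{CM23} and Moshkovitz and Zhu \cite{MZ22}. Our contribution is to see that these facts together remove $P$ from the problem.

\medskip

\textbf{Structure of the paper:} Section~\ref{sec:background} contains the definitions and two derivative computations. For completeness, Section~\ref{sec:positive} gives a version of the proof of Theorem~\ref{thm:positive} from \cite{BSST22}; nothing later depends on it. Section~\ref{sec:extension} proves the counting estimate, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:main} is self-contained.

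\medskip

\textbf{Notation:} For $t\in\F_p$, let $|t|$ be its representative in $\{0,\ldots,p-1\}$. We embed $\F_p$ in $\R/\Z$ by $t\mapsto|t|/p$. We put $e(\alpha)=e^{2\pi i\alpha}$ and write $e_p$ for the restriction of $e$ to $\F_p$. Random variables are independent and uniform unless we say otherwise. A multilinear form on $\F_p^n$ is identified with the unique multilinear polynomial representing it, so its arguments may be vectors over an extension field or vectors of indeterminates.

\section{Background on polynomials and their derivatives}\label{sec:background}

\begin{definition}
For $h\in\F_p^n$ and $R\colon\F_p^n\to\R/\Z$, put $\Delta_hR(x)=R(x+h)-R(x)$. We call $R$ a \textbf{non-classical polynomial} of degree at most $d$ if $\Delta_{h_1}\cdots\Delta_{h_{d+1}}R=0$ for all $h_1,\ldots,h_{d+1}$. It is \textbf{classical} if it also takes values in $\F_p$.
\end{definition}

The classical polynomials of degree at most $d$ are exactly the functions given by ordinary polynomials of total degree at most $d$. Indeed, write the function as a polynomial with all exponents less than $p$. If $c\prod_ix_i^{b_i}$ is a term of top degree, then differencing $b_i$ times in the $i$th coordinate, for each $i$, leaves the non-zero constant $c\prod_ib_i!$.

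\begin{definition}
For $g\colon\F_p^n\to\C$, put $\partial_hg(x)=g(x+h)\overline{g(x)}$. The \textbf{Gowers norm} of order $d\ge1$ is given by
\[\|g\|_{U^d}^{2^d}=\E_{x,h_1,\ldots,h_d}\,\partial_{h_1}\cdots\partial_{h_d}g(x).\]
\end{definition}

Iterating the identity $|\E_xg(x)|^2=\E_{x,h}\partial_hg(x)$ with the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:monotone}
|\E_xg(x)|\le\|g\|_{U^d}.
\end{equation}

The operator $1+\Delta_h$ is translation by $h$, so $(1+\Delta_h)^p=1$. Expanding, as in \cite{TZ12}, we get
\begin{equation}\label{eq:operator}
\Delta_h^p=-pU_h\Delta_h,\qquad\text{where}\quad U_h=\sum_{j=1}^{p-1}\frac1p\binom pj\Delta_h^{j-1}.
\end{equation}
Here $U_h$ is an integer polynomial in $\Delta_h$ with constant term $1$, so it fixes constant functions. This gives a quick proof of the following formula from \cite[Lemma 5.1]{BSST22}.

\begin{lemma}\label{lem:nonclassical}
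Let $d=r+(p-1)\ell$ with $0<r<p$ and $\ell\ge0$, and define $\phi\colon\F_p\to\R/\Z$ by $\phi(t)=|t|^r/p^{\ell+1}$. For all $h_1,\ldots,h_d\in\F_p$, the function $\Delta_{h_1}\cdots\Delta_{h_d}\phi$ is the constant $(-1)^\ell r!\,h_1\cdots h_d\in\F_p$. In particular, $\phi$ has degree at most $d$.
\end{lemma}

\begin{proof}
The function $p^\ell\phi$ is the classical monomial $t^r$, whose $r$th difference is the constant $r!\in\F_p$. Since $r\ge1$, we may apply \eqref{eq:operator} $\ell$ times to obtain
\[\Delta_1^d\phi=(-U_1)^\ell\Delta_1^r(p^\ell\phi)=(-1)^\ell r!\in\F_p.\]
For general directions, use $\Delta_h=\big(\sum_{0\le j<|h|}(1+\Delta_1)^j\big)\Delta_1$ and note that the sum in parentheses multiplies constant functions by $|h|$.
\end{proof}

The next lemma is all that we use about classical polynomials.

\begin{lemma}\label{lem:classical}
Let $d\ge p$, and let $P\colon\F_p^n\to\F_p$ be a classical polynomial of degree at most $d$. Then $\Delta_{h_1}\cdots\Delta_{h_d}P$ is a constant $D(h_1,\ldots,h_d)$, the form $D$ is $d$-linear, and $D(w,\ldots,w,h_{p+1},\ldots,h_d)$ is the zero polynomial.
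\end{lemma}

\begin{proof}
Terms of degree less than $d$ are annihilated, so by linearity we may take $P=x_{i_1}\cdots x_{i_d}$, with repeated indices allowed. Up to terms of lower degree, $\Delta_h$ acts as the formal derivative in the direction $h$. The product rule therefore gives
\[D(h_1,\ldots,h_d)=\sum_{\pi\in\mathfrak S_d}(h_1)_{i_{\pi(1)}}\cdots(h_d)_{i_{\pi(d)}}.\]
When $h_1=\cdots=h_p=w$, reordering $\pi(1),\ldots,\pi(p)$ does not change the summand. So the sum splits into groups of $p!$ identical monomials, and $p!=0$ in $\F_p$.
\end{proof}

\section{Classical polynomials suffice for \texorpdfstring{$k=p+1$}{k=p+1}}\label{sec:positive}

As in \cite{BSST22}, the point is that a non-classical polynomial of degree $p$ differs from a classical one by a function of a single linear form. We start from the inverse theorem \cite[Theorem 1.10]{TZ12}: if $\|f\|_\infty\le1$ and $\|f\|_{U^k}>\delta$, then $|\E_xf(x)e(-R(x))|\ge\eta$ for some non-classical polynomial $R$ of degree at most $k-1$, where $\eta>0$ depends only on $p$, $k$, and $\delta$.

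\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Take $R$ and $\eta$ as above with $k=p+1$, and subtract a constant so that $R(0)=0$. By \eqref{eq:operator}, for all $h,h'$ we have
\[U_h\Delta_{h'}\Delta_h(pR)=-\Delta_{h'}\Delta_h^pR=0.\]
On polynomials of degree at most $p$, the operator $U_h-1$ is nilpotent, so $U_h$ is invertible. Hence $pR$ is additive, and $pR=|L|/p$ for a linear form $L\colon\F_p^n\to\F_p$. The function $Q=R-|L|/p^2$ takes values in $\F_p$, and it has degree at most $p$ by Lemma~\ref{lem:nonclassical} with $r=\ell=1$.

Expand $e(-|t|/p^2)=\sum_{b\in\F_p}\gamma_be_p(-bt)$. Parseval's identity gives $\sum_b|\gamma_b|\le\sqrt p$. Since $e(-R)=\sum_b\gamma_be_p(-Q-bL)$, one of the classical polynomials $Q+bL$ has correlation at least $\eta/\sqrt p$ with $f$.
\end{proof}

\section{Counting zeros over a quadratic extension}\label{sec:extension}

We now bound the probability that a multilinear system vanishes, knowing only its restriction to the diagonal. The hypothesis below is an identity of polynomials, so $w_i^p$ is not to be replaced by $w_i$. Apart from its explicit constant, the bound also follows from Birch's diagonal argument and the comparison between geometric and analytic rank (see \cite{CY25}), but the direct proof needs no geometry.

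\begin{proposition}\label{prop:count}
Let $S=(S_1,\ldots,S_n)$ be a tuple of $p$-linear forms on $\F_p^n$. Suppose that
\[S_i(w,\ldots,w)=a_iw_i^p\qquad\text{in }\F_p[w_1,\ldots,w_n]\]
for each $i$, and that $N$ of the coefficients $a_1,\ldots,a_n\in\F_p$ are non-zero. Then
\[\Pr_{h_1,\ldots,h_p\in\F_p^n}\big(S(h_1,\ldots,h_p)=0\big)\le p^{-N/2^p}.\]
\end{proposition}

\begin{proof}
Let $K=\F_{p^2}$. For $0\le j\le p$, let $\delta_j$ be the probability that $S(h_1,\ldots,h_p)=0$ when the first $j$ arguments are drawn from $K^n$ and the others from $\F_p^n$. It suffices to show that $\delta_{j-1}^2\le\delta_j$ for $1\le j\le p$ and that $\delta_p\le p^{-N}$, since then $\delta_0^{2^p}\le p^{-N}$.

For the first inequality, fix every argument except the $j$th, so that $S$ becomes a $K$-linear map $L\colon K^n\to K^n$. Choose $\theta\in K\setminus\F_p$. A random element of $K^n$ has the form $y+\theta z$ with independent $y,z\in\F_p^n$, and $L(y+\theta z)=0$ whenever $L(y)=L(z)=0$. Thus
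\[\Pr_{h\in K^n}\big(L(h)=0\big)\ge\Pr_{y\in\F_p^n}\big(L(y)=0\big)^2.\]
Averaging over the other arguments and applying Cauchy--Schwarz gives $\delta_j\ge\delta_{j-1}^2$.

For the second inequality, sample $h_j=u_j+w$ with $u_1,\ldots,u_p,w\in K^n$ random; the $h_j$ are still independent and uniform. Fix $u_1,\ldots,u_p$. By multilinearity,
\[S_i(u_1+w,\ldots,u_p+w)=a_iw_i^p+R_i(w),\qquad\deg R_i<p.\]
Let $Z\subseteq K^n$ be the set of common zeros of these $n$ polynomials. Every function $Z\to K$ is given by a polynomial. On $Z$ we may replace $w_i^p$ by $-R_i(w)/a_i$ if $a_i\ne0$, and we may always replace $w_i^{p^2}$ by $w_i$. Each replacement turns a monomial into terms of smaller total degree, so the process ends. Hence the $|Z|$-dimensional space of functions $Z\to K$ is spanned by the monomials in which $w_i$ has exponent less than $p$ if $a_i\ne0$, and less than $p^2$ otherwise. Counting these monomials gives
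\[|Z|\le p^N(p^2)^{n-N}=p^{-N}|K^n|.\]
Averaging over $u_1,\ldots,u_p$ yields $\delta_p\le p^{-N}$.
\end{proof}

\section{Classical polynomials do not suffice for \texorpdfstring{$k\ge p+2$}{k>=p+2}}\label{sec:main}

The hypothesis $k\ge p+2$ gives us at least $p+1$ directions of differentiation. We average over the last one to obtain a system of equations, and apply Proposition~\ref{prop:count} to the first $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=k-1\ge p+1$. We have $f=e(F)$, where $F(x)=\sum_i\phi(x_i)$ and $\phi$ is as in Lemma~\ref{lem:nonclassical}. By that lemma $F$ has degree at most $d$, so $\|f\|_\infty=\|f\|_{U^k}=1$.

Let $P$ be a classical polynomial of degree at most $d$, and put $\epsilon=|\E_xf(x)e_p(-P(x))|$. By Lemmas~\ref{lem:nonclassical} and~\ref{lem:classical}, the derivative $\Delta_{h_1}\cdots\Delta_{h_d}(F-P)$ is the $\F_p$-valued $d$-linear form
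\[T(h_1,\ldots,h_d)=(-1)^\ell r!\sum_{i=1}^n(h_1)_i\cdots(h_d)_i-D(h_1,\ldots,h_d).\]
Applying \eqref{eq:monotone} to $e(F-P)$ gives
\begin{equation}\label{eq:bias}
\epsilon^{2^d}\le\E_{h_1,\ldots,h_d}\,e_p\big(T(h_1,\ldots,h_d)\big).
\end{equation}

Fix the directions $h_j$ with $p<j<d$ (there are none if $d=p+1$), and write
\[T(h_1,\ldots,h_d)=\sum_{i=1}^nS_i(h_1,\ldots,h_p)\,(h_d)_i\]
with $p$-linear forms $S_i$. The average of $e_p(T)$ over $h_d$ is $1$ if all the $S_i$ vanish at $(h_1,\ldots,h_p)$, and $0$ otherwise. By Lemma~\ref{lem:classical}, the form $D$ contributes nothing when $h_1=\cdots=h_p=w$. So, as polynomials in $w$,
\[S_i(w,\ldots,w)=a_iw_i^p,\qquad\text{where}\quad a_i=(-1)^\ell r!\prod_{p<j<d}(h_j)_i.\]
By Proposition~\ref{prop:count}, the average of $e_p(T)$ over $h_1,\ldots,h_p,h_d$ is at most $p^{-N/2^p}$, where $N$ is the number of non-zero $a_i$.

Now let the fixed directions vary. The $a_i$ are independent, and since $r<p$, each is non-zero with probability $\rho=(1-1/p)^{d-p-1}$. Therefore \eqref{eq:bias} gives
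\[\epsilon^{2^d}\le\E\,p^{-N/2^p}=\Big(1-\rho\big(1-p^{-1/2^p}\big)\Big)^n\le\exp\big(-2^dc_{p,k}n\big).\qedhere\]
\end{proof}

\end{document}
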